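\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Global rigidity on manifolds of any dimension]{Global rigidity of generic frameworks on manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise generic rigidity and generic global rigidity combinatorially on general manifolds of every dimension $m$. Map a compact algebraic $m$-manifold into $\bR^d$, $d\geq 2m$, by a general polynomial map of degree $100m^3$. Then rigidity on the image is governed by the $(m,0)$-sparsity count, and a generic framework is globally rigid exactly when its graph is complete or redundantly rigid. On general manifolds of revolution, tori and cylinders with $k$-dimensional symmetry, the count becomes $(m,k)$ and $2$-connectivity is also required. One manifold serves for all graphs, and the bound $d\geq 2m$ is best possible.
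\end{abstract}

\maketitle

\section{Introduction}

A framework $(G,p)$ consists of a finite simple graph $G=(V,E)$ and a map $p$ which places its vertices in a Euclidean space. Two frameworks on $G$ are \emph{equivalent} if they give the same length to every edge, and \emph{congruent} if they give the same distance to every pair of vertices. A framework is \emph{globally rigid} if all frameworks equivalent to it are congruent to it, and \emph{rigid} if this holds for those which are sufficiently close to it. We write $n=|V|$ throughout.

For generic frameworks in $\bR^d$ both properties are determined by the graph \cite{AR,Con,GHT}. In the plane, rigidity is decided by counting edges \cite{PG,Lam}, and global rigidity by Hendrickson's necessary conditions, namely connectivity and redundant rigidity \cite{Hen,JJ}. (A graph is \emph{redundantly rigid} if it is rigid and remains so when any one edge is deleted.) Both descriptions fail in $\bR^3$: the double banana satisfies the count without being rigid, and $K_{5,5}$ satisfies Hendrickson's conditions without being globally rigid \cite{Con91}.

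The same questions can be asked when the vertices must stay on a fixed manifold. For $0\leq k\leq m$, let $\M_{m,k}$ be the matroid on the edges of a complete graph in which $F$ is independent when $|F'|\leq m|V(F')|-k$ for all $\emptyset\neq F'\subseteq F$. Nixon, Owen and Power \cite{NOP,NOP2} showed that $\M_{2,k}$ governs rigidity on algebraic surfaces with a $k$-dimensional group of isometries, for $k=1,2$. Jackson, McCourt and Nixon \cite{JMN} found the analogues of Hendrickson's conditions and conjectured their sufficiency on the cylinder and the cone. Jackson and Nixon settled the case of the cylinder.

\begin{thm}[\cite{NOP,JN}]\label{thm:cyl}
A generic framework $(G,p)$ on the circular cylinder is rigid if and only if $G$ is complete or has rank $2n-2$ in $\M_{2,2}$. It is globally rigid if and only if $G$ is complete, or is $2$-connected and redundantly rigid.
\end{thm}

In higher dimensions, the closest results give each vertex its own generic $m$-dimensional affine subspace of $\bR^d$. Rigidity in that model was characterised for $d\geq 2m-1$ by Jackson, Nixon and Tanigawa \cite{JNT}, improving on \cite{CGJN}. Global rigidity has been characterised in the plane \cite{GJN} and for vertices on lines \cite{CMMNT}, and sufficient conditions in higher dimensions appear in \cite{DGN}. These results do not transfer to a fixed algebraic manifold, since its tangent spaces at many points are far from independent.

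We will prove theorems of the same form as Theorem \ref{thm:cyl} for every dimension $m\geq 2$ and every $0\leq k\leq m$. By a \emph{compact algebraic manifold} we mean a compact, irreducible, nonsingular real algebraic set $B\subseteq\bR^\ell$. Fix an integer $D\geq 100m^3$. Our manifolds are the images of the following maps $\varphi$, defined on a manifold $M$ of dimension $m$.

\smallskip\noindent
{\bf Type 0.} Here $M=B$, and $\varphi:B\to\bR^d$ is a polynomial map of degree at most $D$, where $d\geq 2m$.

\smallskip\noindent
{\bf Type $k\geq 1$.} Here $M=B\times\bT^r\times\bR^s$, where $\bT\subset\bC$ is the unit circle, $r\geq1$, $s\in\{0,1\}$ and $k=r+s$. Let $\nu(x)$ be the vector of monomials of degree at most $D$ in $x\in\bR^\ell$. Choose an invertible real matrix $L_\chi$ for each $\chi\in\{-D,\dots,D\}^r$ and put
\[
\varphi(x,\zeta,t)=\big((\zeta^\chi L_\chi\nu(x))_\chi\,,\,t\big).
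\]
The image is a manifold of revolution when $s=0$, and the cylinder over one when $s=1$. When $B$ is a point we have $k=m$, and the image is a homogeneous flat torus or flat cylinder.

\smallskip
A statement holds for \emph{general} $\varphi$ if it holds whenever the coefficients of $\varphi$ lie in some nonempty Zariski open set. In the next two theorems this set does not depend on the graph.

\begin{thm}\label{thm:main0}
Let $\varphi$ be a general map of type $0$. Then the rigidity matroid of $\varphi(M)$ is $\M_{m,0}$, and every generic framework $(G,p)$ on $\varphi(M)$ has the following properties.
\begin{itemize}
\item[(a)] It is rigid if and only if $G$ is complete or has rank $mn$ in $\M_{m,0}$.
\item[(b)] It is globally rigid if and only if $G$ is complete or redundantly rigid.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:maink}
Let $\varphi$ be a general map of type $k$, $1\leq k\leq m$. Then the rigidity matroid of $\varphi(M)$ is $\M_{m,k}$, and every generic framework $(G,p)$ on $\varphi(M)$ has the following properties.
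\begin{itemize}
\item[(a)] It is rigid if and only if $G$ is complete or has rank $mn-k$ in $\M_{m,k}$.
\item[(b)] It is globally rigid if and only if $G$ is complete, or is $2$-connected and redundantly rigid.
\end{itemize}
\end{thm}

Every closed connected manifold is diffeomorphic to a compact algebraic manifold \cite[Chapter 14]{BCR}. By polynomial approximation, every closed connected $m$-manifold in $\bR^d$, $d\geq 2m$, is therefore arbitrarily close to one which satisfies Theorem \ref{thm:main0}. The bound on $d$ cannot be lowered: $K_{2m+1}$ is independent in $\M_{m,0}$, but its edge lengths are dependent in $\bR^{2m-1}$. Some hypothesis on $\varphi$ is needed too, as the round sphere shows. Our theorems do not decide whether a particular manifold, such as the Clifford torus, has these properties.

We use neither recursive constructions nor stress matrices to prove Theorems \ref{thm:main0} and \ref{thm:maink}. We count the degrees of freedom of a \emph{pair} of equivalent frameworks. In a pair each vertex has $2m$ degrees of freedom, and the vertices of a base or circuit of $\M_{m,k}$ can be ordered so that each has at most $2m$ earlier neighbours. Hence it is enough to show that the edges of a single star with at most $2m$ edges impose independent conditions on the pair, except where the two frameworks already agree. This is a problem of bounded size, which is why $D$ does not depend on $G$.

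Several ingredients have precedents. Placing vertices one at a time is how Lov\'asz, Saks and Schrijver \cite{LSS} treat orthogonal representations. The principle that a generic polynomial of large degree has no excess intersections of bounded complexity appears in \cite{CHKP}. Transcendence degree was used to study global rigidity in \cite{JJS,JMN}, and our proof of necessity is Hendrickson's \cite{Hen}.

Section \ref{sec:count} contains the orderings we need. In Section \ref{sec:rig} we set up notation and state the lemma on stars. We use it in Section \ref{sec:pairs} to bound the dimension of a pair and identify the rigidity matroid, and we complete the proofs of the main theorems in Section \ref{sec:global}. The lemma on stars is proved in Section \ref{sec:stars}. The last section gives a stress criterion for global rigidity and shows that our method also yields Theorem \ref{thm:cyl}.

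\section{Count matroids}\label{sec:count}

We say that $G$ is \emph{spanning} if it has rank $mn-k$ in $\M_{m,k}$, and \emph{redundantly spanning} if, in addition, $G-e$ is spanning for all $e\in E$. The following is a standard consequence of the matroid union theorem.

\begin{lem}[\cite{Whi,HLST}]\label{lem:dec}
A graph with $mn-k$ edges is independent in $\M_{m,k}$ if and only if its edges can be partitioned into $k$ spanning trees and a set which can be oriented so that every vertex has out-degree $m-k$.
\end{lem}

\begin{lem}\label{lem:complete}
If $K_n$ is dependent in $\M_{m,k}$, then $n>2m$ and $K_n$ is redundantly spanning.
\end{lem}

\begin{proof}
A circuit with vertex set $X$ has $m|X|-k+1>m(|X|-1)$ edges, so $|X|>2m$. Delete one of its edges, and join each vertex outside $X$ to $m$ vertices of $X$. The result has $mn-k$ edges and is independent by Lemma \ref{lem:dec}. By symmetry every edge of $K_n$ lies in a circuit, so deleting it does not lower the rank.
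\end{proof}

\begin{lem}\label{lem:order0}
Let $k=0$, let $G$ be spanning and let $W\subseteq V$. Then there are a set $F$ of $m|W|$ edges, each incident with $W$, and an ordering of $W$, such that each vertex of $W$ is joined by at most $2m$ edges of $F$ to vertices which are earlier or lie outside $W$. If $G$ is redundantly spanning and $W\neq\emptyset$, then the same holds with $|F|=m|W|+1$.
\end{lem}

\begin{proof}
Orient a base of $G$ as in Lemma \ref{lem:dec} and let $F$ consist of its edges with tail in $W$. For the second assertion, take an edge $e$ incident with $W$, apply this construction to $G-e$, and add $e$ to $F$.

Let $\emptyset\neq W'\subseteq W$. At most $m|W'|+1$ edges of $F$ have both ends in $W'\cup(V\sm W)$. Consider the sum of the degrees of the vertices of $W'$ in this set of edges. If $|W'|\geq3$ it is at most $2m|W'|+2<(2m+1)|W'|$. If $|W'|\leq2$ it is at most $(m+1)|W'|$, since $G$ is simple. So some vertex of $W'$ has degree at most $2m$. Starting from $W'=W$, we repeatedly place such a vertex last in $W'$ and remove it.
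\end{proof}

For $k\geq1$ we give a set $C\subseteq V$ the \emph{weight} $w(C)=m$ if $|C|=1$, and $w(C)=k$ if $|C|\geq2$. The weight of a family of sets is the sum of their weights.

\begin{lem}\label{lem:orderk}
Let $k\geq1$, let $G$ be spanning and let $\C$ be a partition of $V$. Then there are a set $F$ of $w(\C)-k$ edges, each joining two different parts, and an ordering of $\C$, such that each part $C$ is joined to earlier parts by at most $2w(C)$ edges of $F$, and by at most $2w(C)-1$ when $k\geq2$. If $G$ is redundantly spanning and $|\C|\geq2$, then the same holds with $|F|=w(\C)-k+1$.
\end{lem}

\begin{proof}
Decompose a base of $G$ as in Lemma \ref{lem:dec}. From each of the $k$ trees take $|\C|-1$ edges which form a tree on the parts. Take also the oriented edges whose tail is a part of size one. This gives a set $F$ of $w(\C)-k$ edges. For the second assertion, take an edge $e$ between two parts, apply this construction to $G-e$, and add $e$ to $F$.

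A nonempty subfamily $\C'$ induces at most $w(\C')-k+1$ edges of $F$, so the degrees of its parts in these edges sum to at most $2w(\C')-2(k-1)$. Hence some part of $\C'$ satisfies the stated bound, and we obtain the ordering as before.
\end{proof}

\section{Rigidity matrices and stars}\label{sec:rig}

We put $r=s=0$ for type $0$. A framework on $\varphi(M)$ is given by a \emph{realisation} $p:V\to M$, and distances are measured by
\[
f(a,b)=\|\varphi(a)-\varphi(b)\|^2 .
\]
Let $B_\bC\subseteq\bC^\ell$ be the Zariski closure of $B$, let $A$ be the group $(\bC^*)^r\times\bC^s$, and put $M_\bC=B_\bC\times A$. Then $f$ extends to a regular function on $M_\bC^2$, so equivalence makes sense for \emph{complex realisations} $V\to M_\bC$. We write $f_G(p)=(f(p(u),p(v)))_{uv\in E}$.

Let $\bF\subseteq\bR$ be a finitely generated field over which $B$ and $f$ are defined. We write $\td(y)$ for the transcendence degree of $\bF(y)$ over $\bF$. A real or complex realisation $p$ is \emph{generic} if $\td(p)=mn$.

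The function $f$ is invariant under the group $\G$ generated by $A$ and the reflections $\zeta\mapsto\zeta^{-1}$ and $t\mapsto-t$. This group is trivial when $k=0$. A realisation is in \emph{standard position} if the $A$-coordinate of a fixed vertex $v_1$ is the identity.

The \emph{rigidity matrix} of $(G,p)$ is the Jacobian of $f_G$ at $p$. Its rank is largest when $p$ is generic, and then equals $\rho(G):=\td(f_G(p))$. The \emph{rigidity matroid} is the matroid with rank function $\rho$. Invariance under $A$ gives $\rho(G)\leq mn-k$ for every graph, so sets which are independent in the rigidity matroid are independent in $\M_{m,k}$. Near a generic real $p$, the equivalent realisations form a manifold of dimension $mn-\rho(G)$, and the congruent ones form a submanifold of dimension $mn-\rho(K_n)$. Hence, as in \cite{AR},
\begin{equation}\label{eq:rigid}
\text{a generic framework $(G,p)$ is rigid if and only if }\rho(G)=\rho(K_n).
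\end{equation}

Suppose that $k\geq1$. Let $H_D$ be the space of complex polynomials $h(x,y,\zeta)$, Laurent in $\zeta$, which have degree at most $D$ in each of $x$ and $y$, have all exponents of each $\zeta_i$ between $-D$ and $D$, and satisfy $h(x,y,\zeta)=h(y,x,\zeta)=h(x,y,\zeta^{-1})$. The map $\varphi$ determines the element
\[
h=\tfrac12\sum_\chi \nu(x)^TL_\chi^TL_\chi\nu(y)\,(\zeta^\chi+\zeta^{-\chi})
\]
of $H_D$. These elements are Zariski dense, so what holds for general $h\in H_D$ holds for general $\varphi$. For $a=(x,\zeta,t)$ and $b=(y,\eta,\tau)$ we have
\begin{equation}\label{eq:f}
f(a,b)=g(x,y,\zeta/\eta)+(t-\tau)^2,
\end{equation}
where $g(x,y,\zeta)=h(x,x,1)+h(y,y,1)-2h(x,y,\zeta)$. Here and below, terms in $t$ are omitted when $s=0$. The \emph{shape} of the pair $(a,b)$ is
\[
\big(\{x,y\},\{\zeta/\eta,\eta/\zeta\}\big),
\]
and it is \emph{proper} if $(x,\zeta)\neq(y,\eta)$. Both $g$ and $h$ are functions of the shape. The edges of a generic realisation have distinct proper shapes.

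A \emph{star} with $N$ arms is a list of $N$ pairs of points of $M_\bC$ which depend on a parameter $z\in U$ in one of two ways. In a \emph{joint star}, $U=M_\bC$ and the $i$th arm is $(z,b_i)$. In a \emph{body star}, which we use only when $k\geq1$, $U=A$ and the $i$th arm is $(za_i,b_i)$. The $a_i$ and $b_i$ are arbitrary fixed points, which we call the \emph{data} of the star. Its \emph{weight} is $w=\dim U$.

Given two stars of the same kind with $N$ arms, their \emph{equivalence set} $Z$ consists of the pairs $(z,z')\in U^2$ for which $f$ takes equal values on corresponding arms and the following condition holds.
\begin{itemize}
\item For $k=0$: we have $z\neq z'$, and in each of the two stars the images under $\varphi$ of the $N+1$ points are affinely independent.
\item For $k\geq1$: corresponding arms have different shapes, and in each of the two stars the $N$ arms have distinct proper shapes.
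\end{itemize}

\begin{lem}\label{lem:star}
For general $\varphi$, the equivalence set of any two stars of the same kind, with weight $w$ and $N\leq 2w-s$ arms, has dimension at most $2w-N$.
\end{lem}

The proof is given in Section \ref{sec:stars}. Since $Z$ is defined over the field generated by $\bF$ and the data, each point of $Z$ has transcendence degree at most $2w-N$ over that field.

In Sections \ref{sec:pairs} and \ref{sec:global} we fix a map $\varphi$ which satisfies Lemma \ref{lem:star}. When $k=0$ we also assume that some $2m+1$ points of $B$ have affinely independent images. This holds for general $\varphi$ because $d\geq2m$, and it then holds for any $2m+1$ or fewer points of a generic realisation.

\section{Pairs of equivalent frameworks}\label{sec:pairs}

Let $p$ and $q$ be equivalent complex realisations of $G$. When $k\geq1$ we call an edge \emph{trivial} if it has the same shape in $p$ and $q$. By (\ref{eq:f}), the differences of the $t$-coordinates along a trivial edge agree up to sign. We call the pair $(p,q)$ \emph{trivial} if $k=0$ and $p=q$, or if $k\geq1$ and the trivial edges form a connected graph on $V$.

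\begin{lem}\label{lem:pair}
Let $G$ be spanning, and let $p$ and $q$ be equivalent generic complex realisations of $G$. Then $\td(p,q)\leq mn+k$. The inequality is strict if $G$ is redundantly spanning and $(p,q)$ is not trivial.
\end{lem}

\begin{proof}
{\bf Case 1}: $k=0$. Put $W=\{v:p(v)\neq q(v)\}$, and take $F$ and the ordering of $W$ from Lemma \ref{lem:order0}. The points $p(v)=q(v)$ with $v\notin W$ have transcendence degree $m(n-|W|)$. Adjoin the pairs $(p(v),q(v))$, $v\in W$, in order. Suppose that $F$ joins $v$ to $N$ vertices which are already present. These edges define a joint star in $p$ and another in $q$, and $(p(v),q(v))$ lies in their equivalence set. As $N\leq2m$, Lemma \ref{lem:star} shows that the transcendence degree rises by at most $2m-N$. Each edge of $F$ is used once, so
\[
\td(p,q)\leq m(n-|W|)+2m|W|-|F|=mn+m|W|-|F|.
\]
The two values of $|F|$ in Lemma \ref{lem:order0} give the two assertions.

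\smallskip\noindent
{\bf Case 2}: $k\geq1$. Let $\C$ be the partition of $V$ into the components of the graph of trivial edges, and take $F$ and the ordering of $\C$ from Lemma \ref{lem:orderk}. For a part $C=\{v\}$ put $z_C=p(v)$ and $z'_C=q(v)$. For a larger part $C$, let $z_C,z'_C\in A$ be the $A$-coordinates in $p$ and $q$ of one chosen vertex of $C$, and write
\[
p(v)=z_Ca_v,\qquad q(v)=z'_Ca'_v\qquad(v\in C).
\]
The points $a_v$, $v\in C$, have transcendence degree $m|C|-k$. Each $a'_v$ is defined over the field they generate. Indeed, its $B$-coordinate is one of theirs, and its $A$-coordinate can be computed along a path of trivial edges from the chosen vertex. Thus all the points $a_v,a'_v$ together have transcendence degree $mn-w(\C)$.

Now adjoin the pairs $(z_C,z'_C)$ in order. Suppose that $N$ edges of $F$ join $C$ to earlier parts. They define a star of weight $w(C)$ in each of $p$ and $q$, whose data are already present. None of these edges is trivial and both realisations are generic, so $(z_C,z'_C)$ lies in the equivalence set. Since $s=1$ implies $k\geq2$, we have $N\leq2w(C)-s$. By Lemma \ref{lem:star} the transcendence degree rises by at most $2w(C)-N$. Hence
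\[
\td(p,q)\leq mn-w(\C)+2w(\C)-|F|=mn+w(\C)-|F|.
\]
The two values of $|F|$ in Lemma \ref{lem:orderk} give the two assertions.
\end{proof}

\begin{thm}\label{thm:matroid}
The rigidity matroid of $\varphi(M)$ is $\M_{m,k}$.
\end{thm}

\begin{proof}
Let $G$ be spanning and $p$ be generic. Embed $\bF(p)$ in $\bC$ over the subfield $\bF(f_G(p))$, in such a way that the image is algebraically independent from $\bF(p)$ over this subfield. The image $q$ of $p$ is generic and equivalent to $p$, and $\td(p,q)=2mn-\rho(G)$. Lemma \ref{lem:pair} gives $\rho(G)\geq mn-k$.

For large $n$, every base of $K_n$ in $\M_{m,k}$ is spanning by Lemma \ref{lem:complete}, and so it is independent in the rigidity matroid. Every independent set of $\M_{m,k}$ lies in such a base. The converse implication was noted in Section \ref{sec:rig}.
\end{proof}

\section{Globally rigid frameworks}\label{sec:global}

We first prove sufficiency, in a form which includes complex realisations.

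\begin{thm}\label{thm:unique}
Let $G$ be redundantly spanning, and suppose that $G$ is $2$-connected if $k\geq1$. Let $p$ be a generic realisation of $G$. Then every complex realisation $q$ which is equivalent to $p$ lies in the orbit $\G p$.
\end{thm}

\begin{proof}
Let $\bar q\in Aq$ be in standard position. Since $f_G(\bar q)=f_G(p)$, Theorem \ref{thm:matroid} gives $\td(\bar q)=mn-k$. We may replace $q$ by $\gamma\bar q$, where the coordinates of $\gamma\in A$ are algebraically independent over $\bF(p,\bar q)$. Then $\bF(q)=\bF(\gamma,\bar q)$, so $q$ is generic and $\td(p,q)\geq mn+k$. By Lemma \ref{lem:pair} the pair $(p,q)$ is trivial. This completes the proof when $k=0$.

Suppose that $k\geq1$ and let $T$ be a spanning tree of trivial edges. Write $p(v)=(x_v,\zeta_v,t_v)$ and $q(v)=(x'_v,\zeta'_v,t'_v)$. We claim that $x'_v=x_v$ for all $v$. This is clear if $B$ is a point. Otherwise the $x_v$ are distinct. If $v$ has two neighbours $u,u'$ in $T$, then $x'_v\in\{x_v,x_u\}\cap\{x_v,x_{u'}\}=\{x_v\}$. Since $n\geq3$, each leaf of $T$ is adjacent to such a vertex, and the claim follows for the leaves as well.

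For $e=uv\in T$ put $\eta_e=\zeta_u/\zeta_v$ and $\tau_e=t_u-t_v$. There are signs $\epsilon_e,\delta_e$ such that the corresponding quantities in $q$ are $\eta_e^{\epsilon_e}$ and $\delta_e\tau_e$. Let $uv\in E\sm T$, and let $P$ be the path in $T$ from $u$ to $v$, with its edges directed along it. Since $uv$ has the same length in $p$ and $q$,
\[
g\Big(x_u,x_v,\prod_{e\in P}\eta_e\Big)+\Big(\sum_{e\in P}\tau_e\Big)^2
=g\Big(x_u,x_v,\prod_{e\in P}\eta_e^{\epsilon_e}\Big)+\Big(\sum_{e\in P}\delta_e\tau_e\Big)^2 .
\]
As $p$ is generic, this is an identity in $x_u$, $x_v$, the $\eta_e$ and the $\tau_e$. Put every $\tau_e=0$. If $\epsilon$ took both values on $P$, the two products could be chosen independently, and $g$ would not depend on its last argument. This is false, because $\varphi$ is injective. So $\epsilon$ is constant on $P$, and the identity then shows that $\delta$ is constant on $P$.

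In a $2$-connected graph any two edges of $T$ are linked by a chain of fundamental cycles in which consecutive cycles share an edge of $T$. Hence $\epsilon$ and $\delta$ are constant on $T$, and $q\in\G p$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{thm:main0} and \ref{thm:maink}}]
The rigidity matroid is given by Theorem \ref{thm:matroid}, and part (a) follows from (\ref{eq:rigid}) and Lemma \ref{lem:complete}. In (b) we may assume that $G$ is not complete. Then $G$ is redundantly rigid if and only if it is redundantly spanning, so sufficiency follows from Theorem \ref{thm:unique}.

Suppose that $(G,p)$ is globally rigid. By (a), $G$ is spanning, and so $K_n$ is dependent. Lemma \ref{lem:complete} allows us to apply Theorem \ref{thm:unique} to $K_n$. Hence every real realisation which is equivalent to $p$, being congruent to it, lies in $\G p$.

Let $k\geq1$. Then $G$ is connected by Lemma \ref{lem:dec}. If $v$ were a cut vertex, we could apply $\zeta\mapsto\zeta_v^2\zeta^{-1}$ to one component of $G-v$ and obtain an equivalent realisation $q\neq p$. It agrees with $p$ on at least two vertices, and only the identity of $\G$ fixes two points of a generic realisation. So $q\notin\G p$, a contradiction. Thus $G$ is $2$-connected.

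Now let $k$ be arbitrary, and suppose that $\rho(G-e)=mn-k-1$ for some $e\in E$. Choose a base $H+e$ of $G$. The real realisations in standard position form a manifold of dimension $mn-k$, and we translate $p$ into it. Let $\X$ be the set of points $q$ of this manifold with $f_H(q)=f_H(p)$. The coordinates of $f_H(p)$ are algebraically independent over $\bF$, whereas the critical values of $f_H$ lie in a proper subvariety defined over $\bF$. So $\X$ is a $1$-dimensional manifold. It is compact: this is clear when $s=0$, and when $s=1$ we have $k\geq2$, so that $H$ contains a spanning tree. At every point of $\X$ the Jacobian of $f_H$ has rank $\rho(G-e)$. Hence $f_{G-e}$ is constant on each component of $\X$.

The finite group $\Sigma$ generated by the reflections acts on $\X$, and the action is free. For if $q\in\X$ were fixed by an element other than the identity, then all its $\zeta$-coordinates would be $\pm1$ or all its $t$-coordinates would be $0$. This would give $\td(q)\leq mn-k-(n-1)<|H|$, although $\bF(q)$ contains $f_H(p)$. So the component of $\X/\Sigma$ through $p$ is a circle. The length of $e$ has nonzero derivative along this circle at $p$, since $H+e$ is independent. It therefore takes the same value at another point of the circle. That point gives an equivalent realisation outside $\G p$, a contradiction.
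\end{proof}

It follows that global rigidity on these manifolds is a generic property, and that it can be tested in polynomial time, for example by the pebble game \cite{LS}. We also obtain simple sufficient conditions. For type $0$, every graph of minimum degree at least $2m+1$ is globally rigid, since each $G-e$ has an orientation with all out-degrees at least $m$. For type $m$, every graph which is $2$-connected and $2m$-edge-connected is globally rigid, since each $G-e$ has $m$ edge-disjoint spanning trees by the theorem of Tutte and Nash-Williams.

\section{Equivalent stars}\label{sec:stars}

It remains to prove Lemma \ref{lem:star}. The data of the two stars may depend on $\varphi$, so we cannot simply perturb $\varphi$ with the data fixed. Instead we choose more points on the equivalence set than there are parameters in the data. Put $\kappa=8m^2+1$. Since $N\leq2m$, the data of two stars range over a variety $Q$ of dimension at most $4mN<\kappa$.

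\begin{lem}\label{lem:trans}
Let $P$ be a complex vector space of finite dimension, let $Q$ and $Y$ be complex varieties, and let $\mathcal Z\subseteq P\times Q\times Y$ and $\cO\subseteq Q\times Y^\kappa$ be constructible. Let $\alpha,\beta$ be integers such that $\dim\cO<\kappa(\alpha+1)$ and, for each $(c,y_1,\dots,y_\kappa)\in\cO$, the set
\[
\{\pi\in P:(\pi,c,y_j)\in\mathcal Z\text{ for all }j\}
\]
has codimension at least $\kappa\beta$. Then the following holds for general $\pi\in P$ and all $c\in Q$. If $X\subseteq Y$ is irreducible and locally closed, $\{(\pi,c)\}\times X\subseteq\mathcal Z$, and $\cO$ contains a dense open subset of $\{c\}\times X^\kappa$, then $\dim X\leq\alpha-\beta$.
\end{lem}

\begin{proof}
Let $I$ be the set of all $(\pi,c,y_1,\dots,y_\kappa)\in P\times\cO$ with $(\pi,c,y_j)\in\mathcal Z$ for all $j$. Projecting to $\cO$ gives $\dim I\leq\dim\cO+\dim P-\kappa\beta$. So the fibre of $I$ over a general $\pi$ is empty or has dimension less than $\kappa(\alpha-\beta+1)$. This fibre contains a set of dimension $\kappa\dim X$.
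\end{proof}

We also need to know that the function $g$ of (\ref{eq:f}) can be interpolated.

\begin{lem}\label{lem:interp}
Let $k\geq1$. By a suitable choice of $h\in H_D$, the function $g$ can be given arbitrary values on any set of at most $4m\kappa$ proper shapes.
\end{lem}

\begin{proof}
We first check that $H_1$ separates shapes. The values $(1+\lambda(x))(1+\lambda(y))$, for linear forms $\lambda$, determine $\{x,y\}$. The values $\zeta_i+\zeta_i^{-1}$ determine each $\zeta_i$ up to inversion. Inverting just one of $\zeta_i,\zeta_j$ changes $\zeta_i\zeta_j+\zeta_i^{-1}\zeta_j^{-1}$ by $\pm(\zeta_i-\zeta_i^{-1})(\zeta_j-\zeta_j^{-1})$, so these functions together determine $\{\zeta,\zeta^{-1}\}$.

A product of $D$ elements of $H_1$ lies in $H_D$, so $h$ can be prescribed on any $D+1$ shapes. To the given shapes add $(\{x\},\{1\})$ for each point $x$ which occurs in them. There are now at most $12m\kappa\leq100m^3$ shapes. If $h$ vanishes on the added shapes, then $g=-2h$ on the given ones.
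\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:star}}]
There are finitely many choices for $N$ and for the kind of star, so we may fix them, with $N\geq1$. We apply Lemma \ref{lem:trans} with $Y=U^2$ and with $\mathcal Z$ the family of all equivalence sets. Let $X$ be an irreducible component of an equivalence set. As $2w-N\geq0$, we may assume that $\dim X\geq1$. We denote points of $Y^\kappa$ by $(z_j,z'_j)_{j\leq\kappa}$.

\smallskip\noindent
{\bf Case 1}: $k=0$. Let $P$ be the space of complex polynomial maps of degree at most $D$. Let $\cO$ consist of the tuples in which $z_1,\dots,z_\kappa$ differ from one another, from all the $z'_j$ and from the data, together with the tuples which have this property when the two stars are exchanged. Then $\dim\cO<\kappa(2m+1)$. One of $z,z'$ is not constant on $X$, and $z\neq z'$ everywhere on $X$. Hence a general point of $X^\kappa$ gives a tuple in $\cO$.

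Take a tuple in $\cO$, say of the first sort. It involves at most $2\kappa+2N\leq D+1$ points, and evaluation of $\varphi$ at the distinct points among them is a surjective linear map. Fix the values at all of these points other than $z_1,\dots,z_\kappa$. Then each $u=\varphi(z_j)\in\bC^d$ has to satisfy $N$ equations
\[
(u-\varphi(b_i))\cdot(u-\varphi(b_i))=\text{constant},
\]
and, by the definition of the equivalence set, their gradients $2(u-\varphi(b_i))$ have to be linearly independent. This confines $u$ to a set of dimension at most $d-N$. The total codimension in $P$ is thus at least $\kappa N$, and Lemma \ref{lem:trans} gives $\dim X\leq2m-N$.

\smallskip\noindent
{\bf Case 2}: $k\geq1$. Let $P=H_D$. Write $z=(\hat z,t)$ and $z'=(\hat z',t')$, and let $\sigma_i(z)$ and $\sigma'_i(z')$ be the shapes of the $i$th arms. The equations of the equivalence set are
\begin{equation}\label{eq:arms}
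g(\sigma_i(z))-g(\sigma'_i(z'))=(t'-\tau'_i)^2-(t-\tau_i)^2\qquad(1\leq i\leq N),
\end{equation}
where $\tau_i,\tau'_i$ are determined by the data. The shape $\sigma_i(z)$ depends only on $\hat z$, and it determines $\hat z$ up to finitely many choices.

If $\hat z$ and $\hat z'$ are both constant on $X$, then $s=1$ and $X$ lies on a conic in the $(t,t')$-plane. Since $N\leq2w-1$, we have $\dim X\leq1\leq2w-N$. So we may assume by symmetry that $\hat z$ is not constant on $X$.

To a tuple in $Q\times Y^\kappa$ we associate the multigraph $\Gamma$ whose $\kappa N$ edges join $\sigma_i(z_j)$ to $\sigma'_i(z'_j)$. Suppose that the vertices of $\Gamma$ are proper shapes and that $\Gamma$ contains a forest with $\kappa\beta$ edges. By Lemma \ref{lem:interp}, the equations (\ref{eq:arms}) for the edges of this forest are independent affine conditions on $h$. They therefore have codimension $\kappa\beta$ in $P$.

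Consider $\Gamma$ for a general point of $X^\kappa$. If $\hat z'$ is constant on $X$, then every $\sigma_i(z_j)$ is a leaf and $\Gamma$ is a forest. Otherwise shapes which belong to different values of $j$ are distinct, and $\Gamma$ is a disjoint union of $\kappa$ copies of one graph. The $\sigma_i(z)$ are distinct, so are the $\sigma'_i(z')$, and $\sigma_i(z)\neq\sigma'_i(z')$. So if we direct each edge from $\sigma_i(z)$ to $\sigma'_i(z')$, this graph is a disjoint union of directed paths and of directed cycles of length at least two.

\smallskip\noindent
{\bf Subcase 2.1}: $\Gamma$ is a forest. Let $\cO$ consist of all tuples whose graph is a forest on proper shapes. Lemma \ref{lem:trans}, with $\alpha=2w$ and $\beta=N$, gives $\dim X\leq2w-N$.

\smallskip\noindent
{\bf Subcase 2.2}: $\Gamma$ has a cycle. Let $J$ be the set of arms in a cycle. Summing (\ref{eq:arms}) over $J$, we see that the points of $X$ satisfy
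\begin{equation}\label{eq:cycle}
\sigma'_i(z')=\sigma_l(z)\quad\text{and}\quad\sum_{\mu\in J}(t'-\tau'_\mu)^2=\sum_{\mu\in J}(t-\tau_\mu)^2
\end{equation}
for some $i$ and $l$. Given the data and $z$, these conditions leave finitely many choices for $z'$. Let $\cO$ consist of the tuples in which every $(z_j,z'_j)$ satisfies (\ref{eq:cycle}) for some $i$, $l$ and $J\neq\emptyset$, and whose graph has proper shapes as vertices and contains a forest with $\kappa\lceil N/2\rceil$ edges. Then $\dim\cO\leq\dim Q+\kappa w<\kappa(w+1)$. A general point of $X^\kappa$ gives a tuple in $\cO$, because deleting one edge from each cycle keeps at least half of the edges of each copy. Lemma \ref{lem:trans} now gives
\[
\dim X\leq w-\lceil N/2\rceil\leq2w-N,
\]
where the last inequality holds since $N\leq2w$.

\smallskip
None of the sets $\cO$ depends on $X$. So only finitely many proper subvarieties of $P$ have been excluded, and a general real $\varphi$ avoids them.
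\end{proof}

\section{Closing Remarks}

1) Jackson and Nixon \cite{JN} conjectured that the theorem of Gortler, Healy and Thurston \cite{GHT} has an analogue on the cylinder. We can prove one for type $0$. An \emph{equilibrium stress} of $(G,p)$ is a vector $\omega\in\bR^E$ such that $p$ is a critical point of $\omega\cdot f_G$ on $B^V$. We call it \emph{nondegenerate} if the Hessian of $\omega\cdot f_G$ at $p$ is nonsingular. The second half of the next proof follows the strategy of \cite{GHT}.

\begin{thm}\label{thm:stress}
Let $\varphi$ be a general map of type $0$, and let $(G,p)$ be a generic framework on $\varphi(B)$ with $G$ not complete. Then $(G,p)$ is globally rigid if and only if it has a nondegenerate equilibrium stress.
\end{thm}

\begin{proof}
The pairs $(q,\omega)$, where $q$ is near $p$ and $\omega$ is an equilibrium stress of $(G,q)$, form a manifold $\mathcal N$ of dimension $mn+|E|-\rho(G)$. If $(G,p)$ has a nondegenerate stress, then by the implicit function theorem $\mathcal N$ is locally the graph of a function on an open subset of $\bR^E$. Hence $\rho(G)=mn$, and some nearby $(G,q)$ has a nowhere zero stress. So $G$ is redundantly spanning and Theorem \ref{thm:unique} applies.

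Conversely, suppose that $(G,p)$ is globally rigid. Let $S\subseteq\bC^E$ be the Zariski closure of the image of $f_G$. By Theorems \ref{thm:main0} and \ref{thm:unique}, $S\neq\bC^E$ and $f_G$ is birational onto $S$. Its inverse is defined over $\bF$ and is regular at $f_G(p)$. Choose a real equilibrium stress $\omega$ of $(G,p)$ which is generic over $\bF(p)$. It defines a generic tangent hyperplane of $S$. By the reflexivity theorem \cite[Chapter 1]{GKZ}, the closure $L$ of the set of smooth points at which this hyperplane is tangent to $S$ is an affine subspace. It is defined over $\bR$ and contains $f_G(p)$. So the inverse of $f_G$ is defined on a dense set of real points of $L$, and sends them into $B^V$. Since $f_G(B^V)$ is compact, $L$ is a single point.

If the Hessian were singular, then the projection $\mathcal N\to\bR^E$ would have a fibre of positive dimension through the generic point $(p,\omega)$. The function $\omega\cdot f_G$ is locally constant on this fibre, so $f_G$ would immerse a neighbourhood of $p$ in the fibre into $L$. This is impossible.
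\end{proof}

2) The circular cylinder is the case of our construction in which $B$ is a point and $r=s=D=1$. It violates our bound on $D$, but the estimate required in Lemma \ref{lem:pair} can be checked by hand, and Sections \ref{sec:pairs} and \ref{sec:global} then give a short proof of Theorem \ref{thm:cyl}. Here $w=2$ and $N\leq3$. The squared lengths of the arms at $z=(\zeta,t)$ are
\[
2-\zeta/\eta_i-\eta_i/\zeta+(t-\tau_i)^2,
\]
where the $\eta_i$ are distinct. In a generic realisation any two of them have independent gradients, which settles $N\leq2$.

Let $N=3$, and suppose that $(z,z')$ has transcendence degree $2$ over the data. Then the two stars parametrise the same surface in $\bC^3$. Write $\mathbf 1=(1,1,1)$, $\eta=(\eta_i)$ and $\eta^{-1}=(\eta_i^{-1})$; these vectors form a basis of $\bC^3$. At infinity the surface consists of the line spanned by $\mathbf 1,\eta$ and the line spanned by $\mathbf 1,\eta^{-1}$. After a reflection we thus have $\eta_i=a\eta'_i+b$ and $\eta_i^{-1}=a^*/\eta'_i+b^*$, with $aa^*\neq0$. Multiplying these gives $b=b^*=0$, so after a rotation $\eta'=\eta$. Then
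\[
(t-\tau_i)^2-(t'-\tau'_i)^2=(\zeta-\zeta')/\eta_i+(1/\zeta-1/\zeta')\eta_i\qquad(i=1,2,3).
\]
Expand this in our basis. The coefficient of $\mathbf 1$ shows that $t'$ is algebraic over $t$ and the data, and the other coefficients show the same for $\zeta-\zeta'$ and $1/\zeta-1/\zeta'$. Since $\zeta$ is not algebraic over them, $\zeta=\zeta'$. So the three edges are trivial, a contradiction.

\smallskip
3) We have not been able to characterise rigidity or global rigidity on the Clifford tori $\bT^m\subset\bC^m$ and the cylinders $\bT^{m-1}\times\bR$ when $m\geq3$. These are limits of the manifolds in Theorem \ref{thm:maink}, and we conjecture that its conclusions hold for them. The problem is closely analogous to the one for $\ell_p$-spaces studied in \cite{KP,ST}.

\end{document}
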